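\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\co}{\operatorname{co}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{The sharp constant for approximate convexity below the doubling threshold.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $A,B\subset\R^d$ have equal volume, let $t\in(0,1/2]$, and suppose $|tA+(1-t)B|<(1+t^d)|A|$. We prove that, up to translation, $|\co(A\cup B)|/|A|$ is at most an absolute constant, improving the bound $t^{-O(d^2)}$ of van Hintum and Keevash. In all sufficiently large dimensions, and for every $t$, we find the best possible constant: it is $1/(1-t)$.
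\end{abstract}

\section{Introduction}
For measurable $A,B\subset\R^d$ of the same finite positive volume and $t\in(0,1/2]$, the Brunn--Minkowski inequality says that the deficit
$$\delta_t(A,B):=\frac{|tA+(1-t)B|}{|A|}-1$$
is non-negative. Sets with small deficit are close to a common convex set. This was proved qualitatively by Christ \cite{Chr} and quantitatively by Figalli and Jerison \cite{FJ}. The sharp rate is due to van Hintum, Spink and Tiba \cite{HST} for $A=B$, and to Figalli, van Hintum and Tiba \cite{FHT} in general: up to translation, $|\co(A\cup B)\setminus A|\le c_d\sqrt{\delta_t(A,B)/t}\,|A|$ once the deficit is small enough in terms of $d$ and $t$.

Van Hintum and Keevash \cite{HK} identified the full range of deficits in which the convex hull can be controlled. They showed that $\delta_t(A,B)<t^d$ implies $|\co(A\cup B)|\le C_{d,t}|A|$ up to translation, with $C_{d,t}=t^{-O(d^2)}$, and that no bound holds at $\delta_t(A,B)=t^d$. We know of no better bound in this range. Here we remove the dependence on $d$ and $t$, and determine the optimal $C_{d,t}$ for large $d$.

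\begin{thm}\label{main}
There are absolute constants $C$ and $d_0$ with the following property. Let $d\in\mathbb N$ and $t\in(0,1/2]$, and let $A,B\subset\R^d$ of the same volume satisfy $|tA+(1-t)B|<(1+t^d)|A|$. Then, after translating $B$, we have $|\co(A\cup B)|\le C|A|$. If $d\ge d_0$, then, after translating $B$,
$$|\co(A\cup B)|\le\frac{|A|}{1-t}.$$
\end{thm}

For equal sets, the constant is the one in Freiman's $3k-4$ theorem on the line.

\begin{cor}\label{doubling}
If $d\ge d_0$ and $A\subset\R^d$ satisfies $|A+A|<(2^d+1)|A|$, then $|\co(A)|\le2|A|$.
\end{cor}

The proof also gives stability up to the threshold with absolute constants.

\begin{cor}\label{stability}
There are absolute constants $C,c>0$ such that if $d\ge d_0$, $t\in(0,1/2]$ and $\delta:=\delta_t(A,B)<t^d$, then up to translation $|\co(A\cup B)\setminus A|\le Ct(\delta/t^d)^c|A|$.
\end{cor}

The constant $1/(1-t)$ cannot be lowered in any dimension. Take $A=[0,1]^d$ and $B=A\cup\{(1+s,\dots,1+s)\}$ with $0<s<t/(1-t)$. Then $tA+(1-t)B$ consists of $A$ and a cube of side $t$ overlapping it, so $\delta_t(A,B)<t^d$, while $|\co(B)|=1+s$. For $t=1/2$, the set $B$ also shows that Corollary \ref{doubling} is sharp.

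\begin{rmk}
Some restriction on $d$ is needed for the constant $1/(1-t)$. For $d=1$ and $t<1/2$, take $B=[0,1]$ and add a point just below $2$ to get $A$. For $d=2$ and $t=1/2$, take $A=[0,1]^2$ and $B=[0,\frac{13}5]\times[0,\frac5{13}]$. Then $\delta_t(A,B)<1/4$, but the common hull is smallest when the rectangles are concentric, and then has area above $2.1$. Our $d_0$ is very large, and we do not determine the optimal constant for $3\le d<d_0$.
\end{rmk}

In Section \ref{fibresec} we study one-dimensional fibres and deal with bounded $d$. Section \ref{matchsec} collects tools from convex geometry. Sections \ref{approxsec} and \ref{coresec} construct a convex core, and Section \ref{nearsec} treats the points close to it. We prove Theorem \ref{main} in Section \ref{mainsec} and the corollaries in Section \ref{corsec}.

The idea is to find a polytope $K$, the core, of volume barely above $|A|$, which contains all but $o(t^d)|A|$ of both sets. Then $tA+(1-t)B$ has room for only about one translate of $tA$ outside $K$. If every point of $A\cup B$ is close to $K$, a large convex hull would need many vertices, and their translates take up too much room. Otherwise all distant points form one tiny cluster. We delete the cluster, apply stability to what is left, and compute exactly the cost of putting it back.

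Several ingredients come from earlier work. The argument modulo $1$ in Lemma \ref{fibres}(i) is that of \cite{HK}. The coupled localisation in Proposition \ref{smooth} is a discrete version of a method of Eldan \cite{Eld}, who used it for log-concave functions, building on \cite{EK}. Matching convex partitions go back to Hadwiger and Ohmann and are central to \cite{FHT}; ours are the power diagrams of \cite{AHA}. The minimisation in Claim \ref{merge} is modelled on log-concave projection \cite{DSS}.

\section{Fibres and Freiman's $3k-4$ theorem}\label{fibresec}
Throughout, $D:=tA+(1-t)B$, $\delta:=\delta_t(A,B)<t^d$ and $\kappa:=t/(1-t)$. The letters $C,c$ denote positive absolute constants that may change from line to line. By inner approximation, as in \cite[Section 4]{FJ}, we may assume that $A$ and $B$ are compact. We use the Brunn--Minkowski and Pr\'ekopa--Leindler inequalities freely, together with the continuous $3k-4$ theorem.

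\begin{thm}[{see \cite[Theorem 1.1]{FJ}}]\label{freiman}
If $X,Y\subset\R$ satisfy $|X+Y|<|X|+|Y|+\beta$ with $\beta\le\min\{|X|,|Y|\}$, then $|\co(X)\setminus X|\le\beta$ and $|\co(Y)\setminus Y|\le\beta$.
\end{thm}

Let $d\ge2$. Choose $d$ vectors in $t(A-A)\cup(1-t)(B-B)$ with the largest determinant in absolute value, and take them as the standard basis. By Cramer's rule, $t(A-A)$ and $(1-t)(B-B)$ lie in $[-1,1]^d$. Multiply the measure on $\R^d$ by a constant so that $|A|=|B|=1$. When we slice into fibres, lengths are unchanged and this constant is put on the base $\R^{d-1}$.

Fix a coordinate direction, and let $f,g,h\colon\R^{d-1}\to\R$ give the measures of the fibres $A_x,B_y,D_z$. Put $a=|\{f>0\}|$ and $b=|\{g>0\}|$. Let $F_A(r)=\int(f-r)_+$, and define $F_B,F_D$ similarly.

\begin{lem}\label{fibres}
\begin{enumerate}[(i)]
\item Either $\sup f>1$ or $\sup g>1$. Consequently $F_D(t/2)\ge\frac12t^d\min\{a,b\}$.
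\item Let $0<\beta\le ct$. Points $x,y$ with densities $f,g$ can be coupled so that, with probability at least $1-\delta/\beta$, we have $f(x)/g(y)\in[1/2,2]$ and each of $A_x,B_y$ fills all but a proportion $O(\beta/t)$ of its convex hull.
\item Let $r,r'\ge0$. If $F_A(r),F_B(r')\le m$, then $F_D(tr+(1-t)r')\le m+\delta$. If $F_A(r),F_B(r')>0$, then $F_D(tr+(1-t)r')^{1/d}\ge tF_A(r)^{1/d}+(1-t)F_B(r')^{1/d}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $X,Y,Z\subset\R$ are compact of diameter at most $1$ and $X,Y\ne\emptyset$, then
$$|(X+Y)\cup(Z+\{0,1\})|\ge\min\{1,|X|+|Y|\}+|Z|$$
(cf.\ \cite[Lemma 2.1]{HK}). Indeed, the image in $\R/\mathbb Z$ has measure at least $\min\{1,|X|+|Y|\}$ by Raikov's inequality, and the image of $Z$ is covered twice.

One of $tA$ and $(1-t)B$ contains two points differing by our basis vector. Adding them to the other set shows that $D_z\supset Z_z+\{0,1\}$, where the $Z_z$ are the fibres of a set of volume at least $t^d$. Suppose $f,g\le1$. Then $h(z)-|Z_z|\ge f(x)^tg(y)^{1-t}$ whenever $z=tx+(1-t)y$, so Pr\'ekopa--Leindler gives $|D|\ge1+t^d$, a contradiction. Finally, adding a fibre of measure above $1$ to the other set shows that $h>t$ on a set of measure at least $t^{d-1}\min\{a,b\}$.

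(ii) Let $y=T(x)$, where $T$ is the Brenier map from $f$ to $g$. We have $f=(g\circ T)\det DT$ and $\det(tI+(1-t)DT)\ge(\det DT)^{1-t}$. Changing variables as in \cite{McC} gives
$$\mathbb E\,\frac{h(tx+(1-t)y)}{f(x)^tg(y)^{1-t}}\le1+\delta.$$
The ratio is at least $1$, since $h(tx+(1-t)y)\ge|tA_x+(1-t)B_y|\ge tf(x)+(1-t)g(y)$. So it is at most $1+\beta$ with probability at least $1-\delta/\beta$. As $\beta\le ct$, this forces $f(x)/g(y)\in[1/2,2]$, and Theorem \ref{freiman} applies to $tA_x$ and $(1-t)B_y$.

(iii) Let $A^*=\{(x,r):0<r<f(x)\}$, and define $B^*,D^*$ similarly. Then $tA^*+(1-t)B^*\subset D^*$. Apply Brunn--Minkowski to the parts of $A^*,B^*$ below the heights $r,r'$, and to the parts above them.
\end{proof}

\begin{prop}\label{smalld}
If $d\ge2$ and $t$ is small enough in terms of $d$, then $|\co(A\cup B)|\le(Cd)^{2d}|A|$ up to translation.
\end{prop}

\begin{proof}
Let $R=\sup f$, so $a\ge1/R$. Adding a longest fibre of $A$ to $B$ gives $1+\delta\ge(1-t)^{d-1}(tRb+1-t)$. Hence $Rb\le Cd$.

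Let $x_k=F_B(2R+k\kappa R)^{1/d}$. Lemma \ref{fibres}(ii) gives $x_0^d\le C\delta/t\le2^{-d}$. Since $F_A(R)=0$ and $tR+(1-t)r=(1-t)(r+\kappa R)$, Lemma \ref{fibres}(iii) gives $(t+(1-t)x_{k+1})^d\le x_k^d+t^d$ whenever $x_{k+1}>0$. So $x_{k+1}\le x_k-t/4$ as long as $x_k\ge2t$. It follows that $F_B(7R)\le(2t)^d$, and so
$$t^{d-1}a\big((1-t)\sup g-7R\big)\le F_D(7R)\le(2^d+1)t^d.$$
Thus $\sup g\le16R$. By Lemma \ref{fibres}(i), $R\ge1/16$, so $b\le Cd$. This holds in each coordinate direction. By the Loomis--Whitney inequality, the unscaled volume of $B$ is at least $(Cd)^{-d}$.

The set $B$ lies in a cube of side $2$. Let $0\ne w\in A-A$, so that $t|w|_\infty\le1$. Each coset of $\mathbb Ztw$ meets $(1-t)B$ in at most $2/(t|w|_\infty)$ points, and adding $\{0,tw\}$ creates a new point in each coset that it meets. Hence $1+\delta\ge(1-t)^d(1+t|w|_\infty/2)$, which gives $|w|_\infty\le Cd$. So $A$ lies in a cube of side $Cd$.
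\end{proof}

From here until Section \ref{mainsec} we assume $d\ge d_0$. We fix $E\in(0,1]$ with $\delta\le\delta_0:=Et^d$, and put
$$q:=(d/t)E^{-1/C_0},\qquad\eps:=q^{-20},\qquad\sigma:=q^{-200},\qquad\eta:=\sigma^{20}.$$
Here $C_0$ is a large absolute constant and $d_0$ is large in terms of $C_0$. Exponents written $O(1)$ do not depend on $C_0$. We have $\log(1/\delta_0)\le q^2$. Since $q^{-C_0}=E(t/d)^{C_0}$, each of
\begin{equation}\label{small}
\delta_0,\qquad E(5t/3)^d,\qquad E\kappa^d\ \ (\text{if }t\le\tfrac12-d^{-2/3}),\qquad Ee^{-d^{2/5}}\ \ (\text{if }t\ge\tfrac14)
\end{equation}
is at most $q^{-C_0}$, and so is smaller than any fixed power of $\eta$ that we need.

\begin{lem}\label{subadd}
Let $0<s_0\le s_1$ and $\theta\ge0$. Suppose $\rho\colon[0,s_1]\to[0,\infty)$ is non-decreasing, and $\rho(s)\le\rho((1-0.9t)s)+\rho(1.1ts)+\theta$ for $s\in[s_0,s_1]$. Then $\rho(s_1)\le4t^{-1}(s_1/s_0)^2(\rho(s_0)+\theta)$.
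\end{lem}

\begin{proof}
The bound $\rho(s)\le(\rho(s_0)+\theta)(1+3s^2/(ts_0^2))$ holds for $s\le s_0$. It extends to all $s$ by induction, as $(1-0.9t)^2+(1.1t)^2\le1-0.79t$.
\end{proof}

Let $\varphi$ be the centred Gaussian with covariance $\sigma^2I$.

\begin{lem}\label{position}
After a dilation and translations, $A,B\subset[0,1]^d$, and $\|1_A*\varphi-1_A\|_1$ and $\|1_B*\varphi-1_B\|_1$ are at most $\eps^2$.
\end{lem}

\begin{proof}
Fix a coordinate direction. Define $r_A(s)$ by $F_A(r_A(s))=e^{-s}$, define $r_B$ likewise, and put $\rho=tr_A+(1-t)r_B$. By Lemma \ref{fibres}(iii),
$$F_D(\rho(s))\le e^{-s}+\delta,\qquad F_D(tr_A(s))\ge e^{-ts},\qquad F_D((1-t)r_B(s))\ge e^{-(1-t)s}.$$
Let $s_0=q^{-50}$ and $s_1=\log(t/4\delta_0)$. The log-concave function $e^{-s}(1-e^{-ts/10})$ exceeds $\delta_0$ at $s_0$ and $s_1$, and hence between them. In that range we get $tr_A(s)\le\rho(1.1ts)$ and $(1-t)r_B(s)\le\rho((1-0.9t)s)$.

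Put $r=s_0^2q^{-6}$. If $\rho(s_1)>t/2$, then Lemma \ref{subadd} gives $\rho(s_0)\ge r$. Otherwise $F_D(t/2)\le5t^{d-1}$, so $\min\{a,b\}\le10/t$ by Lemma \ref{fibres}(i). Note that $ar_A(s_0)$ and $br_B(s_0)$ are at least $1-e^{-s_0}$. So in both cases $\max\{r_A(s_0),r_B(s_0)\}\ge r$, and one of $\int\min\{f,r\}$ and $\int\min\{g,r\}$ is at most $s_0$.

Apply Lemma \ref{fibres}(ii) with $\beta=ts_0$. All but $O(s_0)$ of the volume of $A$ lies in fibres that have measure at least $r/2$ and fill all but a proportion $O(s_0)$ of their hulls. So a translation by at most $rs_0$ in a coordinate direction changes $A$ by volume $O(s_0)$. Therefore $|A\triangle(A+v)|\le C(ds_0+|v|_1/r)$ for all $v$, and the same holds for $B$. Now dilate by $t$ and average over $v\sim\varphi$.
\end{proof}

\section{Matching partitions}\label{matchsec}
Given distinct $y_0,\dots,y_n\in\R^d$ and $\alpha\in\R^{n+1}$, let $P_j(\alpha)$ be the polyhedron on which $\langle y_j,x\rangle-\alpha_j$ is the largest of these $n+1$ functions. The cells $P_j(\alpha)$ partition $\R^d$ up to null sets, and for $s\in(0,1)$,
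\begin{equation}\label{cells}
sP_j(\alpha)+(1-s)P_j(\beta)\subset P_j(s\alpha+(1-s)\beta).
\end{equation}
For bounded $U$, the function $I_U(\alpha)=\int_U\max_j(\langle y_j,x\rangle-\alpha_j)\,dx$ is convex, and $\partial_jI_U=-|U\cap P_j(\alpha)|$.

A triangulation of a polytope $L$ is \emph{regular} if its simplices have the form $\Delta_j=L\cap P_j(\beta)$. Lifting a finite set to generic heights gives a regular triangulation of its hull with vertices in that set. Suppose the set consists of the vertices of a polytope $K$ and some points outside $K$. By perturbing the heights $0$ and $1$ respectively, we can then make $K$ a union of simplices.

\begin{lem}\label{match}
Let $(\Delta_j)$ be a regular triangulation, let $U$ be bounded, and let $p_j>0$ sum to $|U|$. Then polyhedra cut $U$ into parts $U_j$ with $|U_j|=p_j$ such that, for each $s\in(0,1)$, the sets $sU_j+(1-s)\Delta_j$ are disjoint up to null sets.
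\end{lem}

\begin{proof}
Let $\alpha$ minimise $I_U(\alpha)+\sum_jp_j\alpha_j$, put $U_j=U\cap P_j(\alpha)$, and use \eqref{cells}.
\end{proof}

\begin{lem}\label{outer}
Let $P$ be a polytope, let $U,V$ be non-empty and compact, and let $s\in(0,1)$. Put $Z=|(sU+(1-s)V)\setminus P|$.
\begin{enumerate}[(i)]
\item There is a polytope $P'$, possibly empty, with $sP'+(1-s)V\subset P$ and $s^d|U\setminus P'|\le Z$.
\item Suppose $|U|,|V|,\theta,m>0$ and $Z<(s\theta^{1/d}+(1-s)m^{1/d})^d$. Then there are polytopes $P',P''$ with $sP'+(1-s)P''\subset P$, $|U\setminus P'|\le\theta$ and $|V\setminus P''|\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P=P_0(\gamma)$ with $y_0=0$ and $\gamma_0=0$. We choose $\alpha,\beta$ with $\alpha_0=\beta_0=0$ and $s\alpha+(1-s)\beta=\gamma$, and take $P'=P_0(\alpha)$ and $P''=P_0(\beta)$.

For (i), let $\beta_j=\max_{v\in V}\langle y_j,v\rangle$, attained at $v_j$. Then $V\subset P''$ and $v_j\in P_j(\beta)$. By \eqref{cells}, the sets $s(U\cap P_j(\alpha))+(1-s)v_j$ for $j\ge1$ are disjoint from each other and from $P$, up to null sets.

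For (ii), minimise the coercive function $sI_U(\alpha)/\theta+(1-s)I_V(\beta)/m$ under the constraints above. At the minimum, $|U\cap P_j(\alpha)|/\theta=|V\cap P_j(\beta)|/m=:p_j$ for $j\ge1$. Brunn--Minkowski in each cell gives $Z\ge(s\theta^{1/d}+(1-s)m^{1/d})^d\sum_{j\ge1}p_j$. Hence $\sum_{j\ge1}p_j<1$.
\end{proof}

Let $K$ be a convex body with surface area measure $S_K$, and write $h_X$ for the support function of $X$. We measure how far $X$ protrudes from $K$ by
$$\Omega(X):=\frac1{|K|}\int(h_X-h_K)_+\,dS_K=\Omega(\co(K\cup X)).$$
This is subadditive under unions. It is convex under Minkowski combinations, and affine on sets containing $K$. Minkowski's first inequality $\int h_L\,dS_K\ge d|K|^{1-1/d}|L|^{1/d}$ and the volume formula for cones (see \cite{Sch}) give
\begin{equation}\label{vol}
|\co(K\cup X)|\le e^{\Omega(X)}|K|,\qquad|\co(K\cup\{v\})|=(1+\Omega(v)/d)|K|.
\end{equation}
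If $sP'+(1-s)X\subset P$, where $P'$ is convex and $|K\cap P'|\ge\xi|K|>0$, then
\begin{equation}\label{push}
(1-s)\Omega(X)\le\Omega(P)+sd(1-\xi^{1/d})\le\Omega(P)+s\log(1/\xi).
\end{equation}
To see this, integrate the positive part of $(1-s)(h_X-h_K)\le(h_P-h_K)+s(h_K-h_{K\cap P'})$ and apply Minkowski's inequality to $L=K\cap P'$.

\section{A convex approximation}\label{approxsec}
In this section we approximate $A$ and $B$ by one convex set. We first replace them by a smooth function that is almost quasi-concave. Call $(f,g,h)$ \emph{admissible} if $f,g$ are probability densities on $[0,1]^d$ and $h(tx+(1-t)y)\ge f(x)^tg(y)^{1-t}$ for all $x,y$.

\begin{lem}\label{cov}
If $(f,g,h)$ is admissible and $\int h\le1+\beta$, then the covariance matrices of $f$ and $g$ differ by $O(\sqrt{\beta/t})$ in each entry.
\end{lem}

\begin{proof}
By polarisation it suffices to compare the variances of $(x_i+x_j)/2\in[0,1]$. Push the three functions forward under this map and convolve with the standard Gaussian, obtaining $F,G,H$. By Pr\'ekopa--Leindler, $H(tx+(1-t)y)\ge F(x)^tG(y)^{1-t}$.

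Both $(-\log F)''$ and $(-\log G)''$ lie in $[3/4,1]$, since each is $1$ minus the variance of a variable in $[0,1]$. By Caffarelli's contraction theorem \cite{Caf}, the increasing map $T$ from $F$ to $G$ has $T'\in[\sqrt{3/4},\sqrt{4/3}]$. Hence
$$1+\beta\ge\int F\,\frac{t+(1-t)T'}{(T')^{1-t}}\ge1+ct\int F\,(T'-1)^2.$$
The Poincar\'e inequality for $F$ gives $\operatorname{Var}_F(T(x)-x)\le C\beta/t$. So the standard deviations of $F$ and $G$ differ by $O(\sqrt{\beta/t})$, and the lemma follows.
\end{proof}

\begin{prop}\label{smooth}
After translating $B$, the function $u=1_D*\varphi$ satisfies $\|u-1_A\|_1,\|u-1_B\|_1\le2\eps^2$. Moreover, there is an open set $N$ with $|N|\le\eta^{-O(1)}\delta_0$ such that
\begin{equation}\label{quasi}
u(tx+(1-t)y)\ge\min\{u(x),u(y)\}-\eta\qquad\text{for all }x,y\notin N.
\end{equation}
\end{prop}

\begin{proof}
Let $\omega=\eta^2$ and $n=\lceil\omega^{-3}\rceil$. Start from $(f_0,g_0,h_0)=(1_A,1_B,1_D)$. For $0\le k<dn$, let $i\equiv k\pmod d$, let $a_k,b_k$ be the barycentres of $f_k,g_k$, and put $c_k=ta_k+(1-t)b_k$. With independent uniform signs $s_k$, define
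$$f_{k+1}=(1+s_k(x-a_k)_i)f_k,\qquad g_{k+1}=(1+s_k(x-b_k)_i)g_k,\qquad h_{k+1}=(1+s_k(x-c_k)_i)h_k.$$
The three functions are pointwise martingales, and the triple stays admissible by the AM--GM inequality. So $\int h_k-1$ is a non-negative martingale with mean $\delta$. The event $\mathcal G$ that it never exceeds $\omega^{10}$ has probability at least $1-\delta_0\omega^{-10}$. We have $a_{k+1}-a_k=s_k\operatorname{Cov}(f_k)e_i$, and similarly for $b_k$. By Lemma \ref{cov}, on $\mathcal G$ all the vectors $b_k-a_k$ are within $\omega$ of $w:=b_0-a_0$ in $\ell^\infty$.

Define the point $p$ by $p_i=\frac1n\sum_{k\equiv i}(s_k+(a_k)_i)$. Define $p',p''$ in the same way from $b_k,c_k$. For fixed $x\in A$, reweight the signs by the probability density $f_{dn}(x)$. Then $s_k$ has conditional mean $(x-a_k)_i$, so by Azuma's inequality
$$\mathbb E\big[f_{dn}(x)\,1_{|x-p|_\infty>\omega}\big]\le2de^{-n\omega^2/2}\le\delta_0.$$
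The same holds for $g_{dn},p'$ and for $h_{dn},p''$. Translate $B$ by $-w$, moving $D,p',p''$ accordingly. On $\mathcal G$, the points $p,p',p''$ are now within $\omega$ of each other.

Let $f^\circ,h^\circ$ be the restrictions of $f_{dn},h_{dn}$ to the $\omega$-neighbourhoods of $p,p''$. The measure $\mathbb E[1_{\mathcal G}\,f^\circ\otimes h^\circ/\int h_{dn}]$ is supported on pairs at distance at most $3\omega$. Its marginals are at most $1_A$ and $1_D$, and its mass is at least $1-2\delta_0\omega^{-10}$. Let $e$ be $1_D$ minus the second marginal, so $\int e\le3\delta_0\omega^{-10}$. With $\tilde\varphi(x)=\sup_{|v|_\infty\le3\omega}\varphi(x+v)$, we get
$$u\le1_A*\varphi+1_A*(\tilde\varphi-\varphi)+e*\varphi.$$
The kernel $\tilde\varphi-\varphi\ge0$ has mass at most $(1+3\omega/\sigma)^d-1\le\eta/2$. So the middle term is at most $\eta/2$ in both $L^1$ and $L^\infty$. As $\int u\ge1$, the bound on $\|u-1_A\|_1$ follows from Lemma \ref{position}. Also $u\le1_A*\varphi+\eta$ outside $\{e*\varphi>\eta/2\}$.

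Argue in the same way for $B$, and let $N$ be the union of the two exceptional sets. Then \eqref{quasi} follows from $u(tx+(1-t)y)\ge(1_A*\varphi)(x)^t(1_B*\varphi)(y)^{1-t}$, which is Pr\'ekopa--Leindler.
\end{proof}

Note that $|\nabla u|\le\sigma^{-1}$ and $\|\nabla^2u\|\le\sigma^{-2}$, and that $\{u\ge1/4\}$ lies in a cube of side $2$. For $r\in[1/4,3/4]$, the set $\{u\ge r\}$ differs from each of $A,B$ by volume $O(\eps^2)$.

For $t$ near $1/2$ we need a theorem of Huang, Slomka, Tkocz and Vritsiou \cite{HSTV}. It states that, for an absolute constant $c_0>0$, every convex body $W\subset\R^d$ with barycentre $0$ satisfies
$$|W\cap-W|\ge\Lambda|W|,\qquad\text{where }\Lambda:=2^{-d}e^{c_0\sqrt d}.$$

\begin{lem}\label{symm}
Let $p$ be a continuous log-concave probability density on a convex body, with barycentre $z$. Then $\psi(y):=\int\min\{p(y+v),p(y-\kappa v)\}\,dv$ satisfies $\psi(z)\ge\Lambda/(e(d+1))$.
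\end{lem}

\begin{proof}
For $s>0$, let $W_s=\{p\ge e^{-s}\max p\}$, with barycentre $z_s$. Then $\pi(s)=e^{-s}|W_s|\max p$ is a probability density, and $z=\int z_s\pi(s)\,ds$. As $\kappa\le1$, we have $\psi(z_s)\ge\Lambda\pi(s)$. The function $\psi$ is log-concave, so $\log\psi(z)\ge\log\Lambda+\int\pi\log\pi$. Since $|W_s|/s^d$ is non-increasing, $\pi$ has mean at most $d+1$. Its entropy is therefore at most $\log(e(d+1))$.
\end{proof}

\begin{prop}\label{approx}
There is a polytope $K$ with $|K|=1$ and $|K\triangle A|,|K\triangle B|\le\eps$.
\end{prop}

\begin{proof}
It suffices to find a convex set within $O(\eps^2)$ of $A$ and $B$.

\emph{Case 1: $t\le\frac12-d^{-2/3}$.} Choose $k$ with $\tau:=t^k\in[t\sigma^6,\sigma^6]$. By pigeonhole, choose $r\in[1/2,3/4]$ with $|\{r-\tau^{3/2}\le u<r\}|\le C\tau^{3/2}$. Let $S=\{u\ge r\}\setminus N$. We show that any polytope $L$ with vertices in $S$ has $|L|\le(1+\eps^2)|S|$, so that $\co(S)$ is as required.

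Take a regular triangulation $(\Delta_j)$ of $L$ with vertices in $S$. Use Lemma \ref{match} to cut $S$ into parts with $|S_j|/|\Delta_j|=|S|/|L|$. Let $S_j'$ consist of those $x\in S_j$ for which $x+t^i(v-x)\notin N$ for all $1\le i\le k$ and all vertices $v$ of $\Delta_j$. By the disjointness in Lemma \ref{match}, and \eqref{small},
$$\sum_j|S_j\setminus S_j'|\le k(d+1)(1-t)^{-d}|N|\le\eta^{-O(1)}E\kappa^d\le\eta.$$
For $x\in S_j'$, applying \eqref{quasi} $k$ times gives $u(x+\tau(v-x))\ge r-k\eta$ for each vertex $v$. By Taylor's theorem, for every $y\in\Delta_j$,
$$u(x+\tau(y-x))\ge r-k\eta-Cd\tau^2\sigma^{-2}\ge r-\tau^{3/2}.$$
Brunn--Minkowski now gives
$$(|L|/|S|)^\tau(|S|-\eta)\le\sum_j|(1-\tau)S_j'+\tau\Delta_j|\le|S|+|N|+C\tau^{3/2}.$$
Hence $\log(|L|/|S|)\le C\sqrt\tau$, as required.

\emph{Case 2: $t>\frac12-d^{-2/3}$.} Put $\lambda=\eta^2\kappa^d\Lambda$. In the next two claims, $R$ is a box of side at most $2$, and $X=K_1\cup K_2\subset R\cap\{u\ge r\}$, where $K_1,K_2$ are convex bodies with disjoint interiors.

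\begin{clm}\label{bary}
Let $w>0$ be log-concave on $\R^d$, with $\int_{N\cap R}w\le\lambda\int_Xw$. Then the barycentre $z$ of $w1_X$ has $u(z)\ge r-\sqrt\eta$.
\end{clm}

\begin{proof}
Normalise so that $\int_Xw=1$. Write $z=m_1z_1+m_2z_2$, where $m_i=\int_{K_i}w$ and $z_i\in K_i$ is the barycentre of $w1_{K_i}$. If some $m_i<\eta$, the claim follows from $|\nabla u|\le\sigma^{-1}$. Otherwise, let $\psi_r(y)$ be the integral of $\min\{w(y+v),w(y-\kappa v)\}$ over those $v$ for which both points lie in $(R\cap\{u\ge r\})\setminus N$.

Excluding $N$ costs at most $2\kappa^{-d}\int_{N\cap R}w\le2\eta^2\Lambda$ in such an integral. So Lemma \ref{symm} gives $\psi_r(z_i)\ge\eta\Lambda/(e(d+1))-2\eta^2\Lambda$. By \eqref{quasi} and Pr\'ekopa--Leindler, for every level $r'$,
$$\psi_{r'-\eta}(ty+(1-t)y')\ge\min\{\psi_{r'}(y),\psi_{r'}(y')\}-2\eta^2\Lambda.$$
Repeatedly divide $[z_1,z_2]$ in the ratio $t:1-t$, keeping the part that contains $z$. After $k=O(\log(1/\eta))$ steps we reach a point $y$ with $|y-z|\le\eta$ and $\psi_{r-k\eta}(y)>0$. Since $y=t(y+v)+(1-t)(y-\kappa v)$, one more use of \eqref{quasi} gives $u(y)\ge r-(k+1)\eta$. The claim follows from the gradient bound.
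\end{proof}

\begin{clm}\label{merge}
There is a set $K\subset R\cap\{u\ge r-\sqrt\eta\}$, either a convex body or empty, with $|X\setminus K|\le3|N\cap R|/\lambda$.
\end{clm}

\begin{proof}
Let $O$ be the set of interior points of $\co(X)$ at which $u<r-\sqrt\eta$. If $O$ is empty, take $K=\co(X)$. Otherwise let $z_1,z_2,\dots$ be dense in the open set $O$. For each $n$, choose $\theta_1,\dots,\theta_n\in\R^d$ to minimise
$$\int_X\log(1+G(x))\,dx,\qquad\text{where }G(x)=\sum_{j\le n}e^{\langle\theta_j,x-z_j\rangle}.$$
The minimum exists because each $z_j$ is interior to $\co(X)$. The functions $w_j=e^{\langle\theta_j,x-z_j\rangle}/(1+G)$ are log-concave and sum to less than $1$. The vanishing of the gradient in $\theta_j$ says that $z_j$ is the barycentre of $w_j1_X$. By Claim \ref{bary}, $\lambda\int_Xw_j<\int_{N\cap R}w_j$. Summing over $j$ gives $\int_XG/(1+G)\le|N\cap R|/\lambda$.

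Thus the convex set $\co(X)\cap\{G\le1/2\}$ avoids $z_1,\dots,z_n$ and misses at most $3|N\cap R|/\lambda$ of $X$. Take a subsequential Hausdorff limit $K$ as $n\to\infty$. Its interior contains no $z_j$, so it is disjoint from $O$. If that interior is empty, or there is no limit because the sets are eventually empty, take $K=\emptyset$.
\end{proof}

Take a cube of side $2$ containing $\{u\ge1/4\}$. Bisect it along the coordinates in turn until the boxes have diameter at most $\eta$; this takes at most $q^2$ rounds. The final boxes that meet $\{u\ge1/2\}$ are convex bodies in $\{u\ge1/2-\sqrt\eta\}$. Starting from these, undo the bisections, and use Claim \ref{merge} to merge the convex bodies in the two halves of each box.

Each round lowers the level by $\sqrt\eta$ and loses volume at most $3|N|/\lambda$. We end with a convex body in $\{u\ge1/4\}$. By \eqref{small}, the part of $\{u\ge1/2\}$ that it misses has volume at most
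$$3q^2|N|/\lambda\le\eta^{-O(1)}E\,(2-2t)^de^{-c_0\sqrt d}\le\eta^{-O(1)}Ee^{-d^{2/5}}\le\eps^2.\qedhere$$
\end{proof}

\section{Constructing the core}\label{coresec}
The error $\eps$ is far larger than $t^d$. We now enlarge $K$ slightly so that the volume left outside it is negligible even compared with $\delta_0$.

\begin{prop}\label{core}
After translating $B$, there is a polytope $K$ with $|K|\le1+tE^c/d$ and
$$|A\setminus K|,\,|B\setminus K|\le m_*:=(3/4)^d\delta_0.$$
Hence $|D\setminus K|\le\delta+m_*\le1.01\delta_0$. If $t\le1/4$, then also $A\subset K$.
\end{prop}

\begin{proof}
Define $\Omega$ using the polytope from Proposition \ref{approx}. Let $\rho_A(m)$ be the infimum of $\Omega(P)$ over polytopes with $|A\setminus P|\le m$. Define $\rho_B$ likewise, and put $\rho=t\rho_A+(1-t)\rho_B$.

If $|A\setminus P_1|,|B\setminus P_2|\le m$, then $P=tP_1+(1-t)P_2$ has $|D\setminus P|\le m+\delta$ by Brunn--Minkowski. Applying Lemma \ref{outer}(ii) to $P$, and then \eqref{push}, we get for $0<\theta\le1/4$:
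\begin{align}
(1-t)\rho_B(m')&\le\rho(m)+2t(\theta+\eps)&&\text{if }m+\delta<(t\theta^{1/d}+(1-t)m'^{1/d})^d,\label{recB}\\
t\rho_A(m')&\le\rho(m)+2(\theta+\eps)&&\text{if }m+\delta<((1-t)\theta^{1/d}+tm'^{1/d})^d.\label{recA}
\end{align}

First we reach the level $m_1:=20\delta_0/t$. Take $\theta=3\eps$ and put $\tilde\rho(s)=\rho(\theta e^{-s})$, so that $\tilde\rho(1)=0$. For $1\le s\le\log(\theta/m_1)$ we have $\delta<\theta e^{-s}(1-e^{-ts/10})$. So by AM--GM, \eqref{recB} and \eqref{recA} give
$$\tilde\rho(s)\le\tilde\rho((1-0.9t)s)+\tilde\rho(1.1ts)+12\eps.$$
Lemma \ref{subadd} yields $\rho(m_1)\le q^5\eps$.

Next we find a polytope $P_A$ with $\Omega(P_A)\le q^6\eps$ and $|A\setminus P_A|\le m_*$. If $t>1/4$, use \eqref{recA} with $m=m_1$, $m'=m_*$ and $\theta=\eps$. Its condition holds because $\sqrt{\eps m_*}>2m_1$ by \eqref{small}. If $t\le1/4$, take $P$ with $\Omega(P)\le2q^5\eps$ and $|D\setminus P|\le2m_1$. Lemma \ref{outer}(i) gives $P'$ with $tA+(1-t)P'\subset P$ and $|B\setminus P'|\le40E\kappa^d/t\le\eps$. By \eqref{push}, $t\Omega(A)\le3q^5\eps$, so we can even take $P_A\supset A$.

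Finally we treat $B$. Let $x_k=\sqrt{k+8}/4$ and $n_k=x_k^d\delta_0$, so $n_1=m_*$. The least $\ell$ with $n_\ell\ge m_1$ is at most $q$. For $k<\ell$, apply \eqref{recB} with
$$m=n_{k+1},\qquad m'=n_k,\qquad\theta=\theta_k:=E\Big(\frac1{4x_k}+tx_k\Big)^d.$$
Its condition follows from $(x_k+1/(4x_k))^d>x_{k+1}^d+1$. This holds since $(x_k+1/(4x_k))^2\ge x_{k+1}^2+7/16$ and $x_{k+1}^2\ge5/8$. By \eqref{small},
$$\theta_k\le E(5/(8x_k))^d+E(5t/3)^dx_k^d\le E(5/(8x_k))^d+\eps.$$
Summing over $k$, and using $\rho_A(n_{k+1})\le q^6\eps$, gives $\rho_B(m_*)\le q^8\eps+CtE(5/6)^d$. Choose $P_B$ nearly attaining this. By \eqref{vol}, the convex hull of $P_A$, $P_B$ and the original polytope is as required, with $c=11/C_0$.
\end{proof}

\begin{cor}\label{smallE}
If $E\le1/4$, then $|\co(A\cup B)|\le1+CtE^c$ after translating $B$.
\end{cor}

\begin{proof}
Define $\Omega$ using the polytope $K$ from Proposition \ref{core}. Lemma \ref{outer}(i) gives $P'$ with $tP'+(1-t)B\subset K$ and $|A\setminus P'|\le1.01E$. By \eqref{push}, $\Omega(B)\le CtE^c$. If $t>1/4$, the same argument bounds $\Omega(A)$; otherwise $\Omega(A)=0$. Now apply \eqref{vol}.
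\end{proof}

\section{Points close to the core}\label{nearsec}
The next lemma says that points which individually protrude little cannot together enlarge the hull much.

\begin{lem}\label{near}
Let $s\in(0,3/4]$ and $d^{-1/100}\le\gamma\le d^{-1/400}$. Let $K$ be a polytope, and let $U,V$ be compact with
$$|K\setminus U|\le\gamma^3|K|,\qquad|(sU+(1-s)V)\setminus K|\le2s^d|K|,\qquad\Omega(v)\le Ms\ \text{ for all }v\in V.$$
Then $\Omega(V)\le3(M+12)s$. If $M\le d^{1/10}$, then $|\co(K\cup V)|\le(1+\gamma s)|K|$.
\end{lem}

\begin{proof}
We may assume that $|K|=1$, that $U\subset K$, and that $V$ is finite and disjoint from $K$.

Suppose the first assertion fails. Adding points one at a time, we find $\emptyset=V_0\subset V_1\subset V_2\subset V_3\subset V$ with $\Omega(V_{k+1})-\Omega(V_k)\ge12s$. Put $P_k=sK+(1-s)\co(K\cup V_k)$, so $\Omega(P_k)=(1-s)\Omega(V_k)$. Apply Lemma \ref{outer}(i) to $P_k,U,V_{k+1}$. By \eqref{push}, the resulting $P'$ has $|K\cap P'|\le e^{-3}$. So $sU+(1-s)V$ has volume at least $0.9s^d$ in each of the three disjoint sets $P_{k+1}\setminus P_k$, a contradiction.

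Suppose the second assertion fails. Pass to a minimal set $V$ for which it fails, and move one of its points towards $K$ until $L:=\co(K\cup V)$ has volume exactly $1+\gamma s$. We still have $\Omega(L)\le Csd^{1/10}$, and $Z:=(sU+(1-s)V)\setminus K$ has volume at most $3s^d$.

Take a regular triangulation $(\Delta_j)$ of $L$, using $V$ and the vertices of $K$, in which $K$ is a union of simplices. Call these simplices inner and the rest outer. By Lemma \ref{match}, cut $K$ into convex parts $Q_j$ with
$$|Q_j|=(1-\gamma^2)|\Delta_j|\ \text{ for inner }j,\qquad|Q_j|=(\gamma/s)|\Delta_j|\ \text{ for outer }j.$$
The sets $\Sigma_j=sQ_j+(1-s)\Delta_j\subset L$ are disjoint up to null sets. The inner ones lie in $K$ and have total volume at least $(1-\gamma^2)^s\ge1-2s\gamma^2$. So the outer ones have total volume at most $2\gamma s$.

Put $g_j=|Q_j|^s|\Delta_j|^{1-s}$. Over the outer $j$ we have $\sum|Q_j|=\gamma^2$ and $\sum g_j\ge s\gamma^{7/4}$. By Markov's inequality, at least half of the outer volume belongs to simplices with
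\begin{equation}\label{good}
|\Sigma_j|\le g_j/\gamma,\qquad|Z\cap\Sigma_j|\le s^d|Q_j|/\gamma^3,\qquad|Q_j\setminus U|\le|Q_j|/4.
\end{equation}
Fix such a $j$, and drop it from the notation.

We first show that the translates $sQ+(1-s)v$, for $v$ a vertex of $\Delta$, overlap little. Take two vertices, and scale so that $|v-v'|=1$. Let $Y$ be the union of the chords of $Q$ parallel to $v-v'$ that have length $\ell\ge(1-s)/s$. The two translates overlap in volume at most $s^d|Y|$. The projection of $\Delta$ along $v-v'$ has measure $d|\Delta|$, and each of these chords has $s\ell\ge s^s(1-s)^{1-s}\ell^s\ge\ell^s/2$. Pr\'ekopa--Leindler applied to the fibre lengths gives $|\Sigma|\ge\frac12|Y|^s(d|\Delta|)^{1-s}$. By \eqref{good} and $s\le3/4$,
$$|Y|\le(2\gamma^{-1}d^{-1/4})^{4/3}|Q|.$$

Say that a vertex $v$ is \emph{bad} for $x\in Q\cap U$ if $sx+(1-s)v\notin K$. Such a vertex is in $V$, and the point lies in $Z\cap\Sigma$. Let $n(x)$ count the bad vertices. By Cauchy--Schwarz,
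$$\Big(s^d\int_{Q\cap U}n\Big)^2\le|Z\cap\Sigma|\sum_{v,v'}\big|(sQ+(1-s)v)\cap(sQ+(1-s)v')\big|\le C\gamma^{-13/3}d^{5/3}s^{2d}|Q|^2.$$
Hence $\int n\le Cd^{0.855}|Q|$. So $Q'=\{x\in Q\cap U:n(x)\le d^{0.86}\}$ has at least half the volume of $Q$.

The set $\Delta'$ of points of $\Delta$ with all barycentric coordinates at most $2(\log d)/d$ has at least half the volume of $\Delta$. For $x\in Q'$ and $y\in\Delta'$, the vertices bad for $x$ have total weight at most $\omega:=d^{-0.135}$ in $y$. Therefore $sQ'+(1-s)\Delta'\subset(1-\omega)K+\omega L$, and this sum has volume at least $g/2$.

Adding up the inner sets and the outer sets satisfying \eqref{good}, and using \eqref{vol},
$$1-2s\gamma^2+\tfrac14s\gamma^{7/4}\le|(1-\omega)K+\omega L|\le e^{\omega\Omega(L)}\le1+s\gamma^2.$$
This is false for large $d$, since $\gamma\le d^{-1/400}$.
\end{proof}

\section{Distinct sets: Theorem \ref{main}}\label{mainsec}
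\begin{proof}[Proof of Theorem \ref{main}]
For $d=1$, use Theorem \ref{freiman}. For each of the finitely many $2\le d<d_0$, Proposition \ref{smalld} gives a bound for small $t$, and the bound $t^{-O(d^2)}$ of \cite{HK} covers the remaining $t$. So let $d\ge d_0$ and $|A|=|B|=1$. We show that $|\co(A\cup B)|\le1+\kappa$.

Take $K$ from Proposition \ref{core} with $E=1$, and put $M=d^{1/10}$. Suppose $t>1/4$ and every $v\in A$ has $\Omega(v)\le Mt$. Then Lemma \ref{near}, with $s=1-t$ and $\gamma=d^{-1/100}$, lets us enlarge $K$ to a polytope containing $A$. We do so, and redefine $\Omega$. In every case we now have
$$|K|\le1+4td^{-1/100},\qquad|A\setminus K|,|B\setminus K|\le m_*=(3t/4)^d,\qquad|D\setminus K|\le1.01t^d,$$
and either $A\subset K$, or $t>1/4$ and some $v\in A$ has $\Omega(v)>Mt$.

If every $v\in A\cup B$ has $\Omega(v)\le Mt$, then $A\subset K$. Lemma \ref{near}, with $s=t$ and $\gamma=d^{-1/400}$, gives $|\co(A\cup B)|\le(1+\gamma t)|K|<1+t$, and we are done. So assume that some $v_0\in A\cup B$ has $\Omega(v_0)>Mt$.

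For $v\in B$ put $s_v=t$ and $U_v=A$. For $v\in A$ put $s_v=1-t$ and $U_v=B$. (A point of $A\cap B$ is counted twice.) Thus $s_vU_v+(1-s_v)v\subset D$. If $v\notin K$, then $t\le s_v\le\min\{3/4,3t\}$. So by \eqref{push}, for convex $L\supset K$, the proportion $\xi$ of $x\in K$ with $s_vx+(1-s_v)v\in L$ satisfies
\begin{equation}\label{point}
\Omega(v)/4\le\Omega(L)+3t\log(1/\xi).
\end{equation}

\begin{clm}
Every $v\in A\cup B$ is either \emph{near}, meaning $\Omega(v)\le30t$, or \emph{far}, meaning $\Omega(v)\ge Mt/8$.
\end{clm}

\begin{proof}
Suppose $v$ is neither, and let $L=\co(K\cup\{v\})$. By \eqref{point} for $v$ and $K$, the set $s_v(U_v\cap K)+(1-s_v)v$ has volume at least $0.9t^d$ in $L\setminus K$. By \eqref{point} for $v_0$ and $L$, the corresponding set for $v_0$ has volume at least $0.9t^d$ outside $L$. This contradicts $|D\setminus K|\le1.01t^d$.
\end{proof}

Let $m\le m_*$ be the larger of the volumes of the far parts of $A$ and $B$. Choose compact subsets $A',B'$ of the near parts that have volume $1-m$ and the same convex hulls as those parts. Put $D'=tA'+(1-t)B'$, and write $|D'|=1-m+\delta'$, so $\delta'\ge0$. For far $v$, define $T_v\subset D$ by
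$$T_v=tA'+(1-t)v\ \ (v\in B),\qquad T_v=tv+(1-t)B'\ \ (v\in A),$$
and put
$$\zeta=t^{-d}\Big(m+\sup_{v\text{ far}}|T_v\cap D'|\Big).$$

The first part of Lemma \ref{near} shows that $L=\co(K\cup A'\cup B')$ has $\Omega(L)\le Ct$. By \eqref{point}, for far $v$ only a proportion $e^{-M/100}$ of $K$ is mapped into $L\supset D'$. As $|D\setminus K|\le1.01t^d$, this forces $s_v^d\le2t^d$. Hence $\zeta\le e^{-M/200}$.

Now we use the exact hypothesis $|D|<1+t^d$. For any far $v,v'$, possibly equal, it gives
\begin{equation}\label{exact}
\delta'+|T_v\cup T_{v'}|<(1+2\zeta)t^d,\qquad\text{while}\qquad|T_v|\ge(1-\zeta)s_v^d\ge(1-\zeta)t^d.
\end{equation}
So $\delta'<3\zeta t^d$, and in particular $\zeta>0$. Also $|T_v\cap T_{v'}|\ge(1-4\zeta)t^d$. Let $\rho=1/\kappa$ if $A$ has a far point, and $\rho=1$ otherwise. In the first case $t>1/4$ and $\rho^d\le1+4\zeta$, by \eqref{exact}.

Apply Corollary \ref{smallE} to $A',B'$ with $E=4\zeta$, and translate $B$ accordingly. This moves $D$, $D'$ and all the $T_v$ by the same vector. Put the origin in $\co(A'\cup B')$, and let $H=\rho\co(A'\cup B')$. Then
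$$|H|\le1+Ct\zeta^c,\qquad D'\subset H,\qquad T_v\subset tH+\hat v,\quad\text{where }\hat v:=(1-s_v)v.$$

If $|H\setminus(H+w)|\le\beta|H|$ with $\beta<1$, then $w\in\beta(H-H)$. Indeed, if the longest chord parallel to $w$ has length $\ell$, then every such chord loses a proportion at least $\min\{1,|w|/\ell\}$. The bound on $|T_v\cap T_{v'}|$ therefore gives
\begin{equation}\label{cluster}
\hat v-\hat v'\in Ct\zeta^c(H-H)\qquad\text{for all far }v,v'.
\end{equation}
For any convex body $H$, the set $H-H$ lies in a translate of $(d+1)H$. So \eqref{cluster} gives $m\le(Cdt\zeta^c)^d|H|\le t^d\zeta/2$, using $\zeta\le e^{-M/200}$. By the definition of $\zeta$, some far point $v_1$ then has $|T_{v_1}\cap D'|\ge t^d\zeta/4$.

Put $p=\hat v_1/(1-t)$ and $J=\co(H\cup\{p\})$. A proportion at least $\zeta/8$ of the points $x\in H$ satisfy $tx+(1-t)p\in H$. By \eqref{vol} and \eqref{push}, with $H$ in place of $K$,
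$$|J|\le\big(1+\kappa-\kappa(\zeta/8)^{1/d}\big)|H|.$$
The near points lie in $H$, so \eqref{cluster} shows that $A\cup B\subset\rho\big(J+Ct\zeta^c(J-J)\big)$. Hence
$$|\co(A\cup B)|\le(1+Cd^2t\zeta^c)\big(1+\kappa-\kappa(\zeta/8)^{1/d}\big).$$
As $0<\zeta\le\exp(-d^{1/10}/200)$, we have $d^2\zeta^c=o((\zeta/8)^{1/d})$. So the right-hand side is less than $1+\kappa=1/(1-t)$.
\end{proof}

\section{Proofs of the corollaries}\label{corsec}
\begin{proof}[Proof of Corollary \ref{doubling}]
Apply Theorem \ref{main} with $B=A$ and $t=1/2$. Whichever translate of $B$ is used, the common hull contains $\co(A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stability}]
If $\delta<t^d/4$, apply Corollary \ref{smallE} and let $E$ decrease to $\delta/t^d$. Otherwise Theorem \ref{main} gives $|\co(A\cup B)\setminus A|\le2t|A|\le8t(\delta/t^d)^c|A|$, as $c\le1$.
\end{proof}

\end{document}
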